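# Complex singularities in hierarchical Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zeros of the partition function of the Ising spin glass on diamond hierarchical lattices of dimension $d\ge3$, with Gaussian or other unimodal couplings. We prove that the model has a single critical temperature, and that below it the zeros accumulate at every real temperature according to a universal power law. Their mass within distance $r$ is $r^{2(d+\theta)/(d-1)+o(1)}$ in the temperature plane and $r^{2(d+\theta)/d+o(1)}$ around zero in the field plane, where $\theta$ is the stiffness exponent. Above the critical temperature the mass in the temperature plane is smaller than any power of $r$.

## 1. Introduction

This article describes the complex singularities of the free energy of a short-range spin glass near the physical values of its parameters. Since Lee and Yang [1] and Fisher [2], phase transitions have been pictured as points where zeros of the partition function reach the real axis. The free energy is the logarithmic potential of the limit distribution of zeros, and the rate at which they accumulate plays the role of a critical exponent.

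For the ferromagnet on diamond lattices this picture can be followed in detail. The zeros in temperature accumulate on the Julia set of the Migdal–Kadanoff renormalization map [3], which meets the physical axis at one point. Bleher and Lyubich [4] found the complex critical exponent $2-\alpha=d/(d-1)$ at typical boundary points of the low-temperature basin. They also pointed out its relation to the local dimension of the distribution of zeros. The zeros in the magnetic field were studied in [5].

Spin glasses are expected to behave differently. In the droplet theory [6, 7] the whole low-temperature phase is critical, and the equilibrium state depends chaotically on temperature. One therefore expects zeros to touch the real axis along an entire interval. The zeros have been examined numerically [8], on the Bethe lattice [9], by the replica method [10], and rigorously in the random energy model [11]. Accumulation alone says little, since rare regions also create singularities [12]. What should distinguish the phases is its rate. We know of no rigorous determination of this rate in a short-range spin glass.

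We determine it on diamond lattices, the usual testing ground of the droplet theory [13–15]. Spin-glass order at sufficiently low temperatures was proved there by Collet and Eckmann [16] for a very large number of branches, and by Pei [17] for four or more branches. Our results cover all noncritical temperatures.

Fix an integer $b\ge4$ and put $d=1+\log_2b$. The graph $\Gamma_0$ is a bond joining two *poles*. The graph $\Gamma_{n+1}$ consists of $b$ parallel *branches*, each made of two copies of $\Gamma_n$ in series. Thus $\Gamma_n$ has length $L=2^n$ and $L^d=(2b)^n$ bonds.

The couplings $J_e$ are independent and identically distributed. We assume that their density is even, bounded and nonincreasing on $[0,\infty)$, and that $\mathbb Ee^{cJ^2}<\infty$ for some $c>0$. For pole spins $\sigma,\sigma'$ set
$$Z_n^{\sigma\sigma'}(\beta,h)=\sum_{\text{inner spins}}\exp\Big(\beta\sum_{e=xy}J_e\sigma_x\sigma_y+h\sum_{x\text{ inner}}\sigma_x\Big),\qquad Z_n=Z_n^{++}.$$
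At $h=0$ the effective coupling $K_n=\frac12\ln(Z_n^{++}/Z_n^{+-})$ satisfies $K_0=\beta J$ and $K_{n+1}=\mathcal RK_n$ in law, where
$$\mathcal RX=\sum_{i=1}^bX_i\star Y_i,\qquad \tanh(x\star y)=\tanh x\tanh y,$$
and $X_i,Y_i$ are independent copies of $X$. So the renormalization now acts on probability laws. We write $\mathbb D(a,r)$ for the disk with centre $a$ and radius $r$.

**Theorem.** *There are $\beta_c\in(0,\infty)$ and a number $\theta\in(\frac{d-3}2,\frac{d-2}2)$, the latter depending only on $b$, with the following properties.*

*(i) The transition is sharp. For $\beta<\beta_c$ we have $\mathbb E\tanh|K_n|\le Ce^{-cL}$. For $\beta=\beta_c$ the sequence $\ln|K_n|$ is tight. For $\beta>\beta_c$ the sequence $\ln(|K_n|/L^\theta)$ is tight.*

*(ii) Give each zero the mass $(2b)^{-n}$. Almost surely the zeros of $Z_n(\cdot,0)$ in the right half-plane converge vaguely to a nonrandom measure $\mu$. For each $\beta>0$, the zeros of $Z_n(\beta,\cdot)$ converge in the same sense to a nonrandom measure $\nu_\beta$ on $\mathbb C$.*

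*(iii) For $0<\beta<\beta_c$ and small $r$, we have $\mu(\mathbb D(\beta,r))\le C\exp(-cr^{-1/(2d)})$.*

*(iv) For every $\beta>\beta_c$,*
$$\lim_{r\to0}\frac{\ln\mu(\mathbb D(\beta,r))}{\ln r}=\frac{2(d+\theta)}{d-1},\qquad \lim_{r\to0}\frac{\ln\nu_\beta(\mathbb D(0,r))}{\ln r}=\frac{2(d+\theta)}{d}.\tag{1.1}$$

Thus $\mu$ determines both the critical temperature and the stiffness exponent. The exponents (1.1) depend neither on temperature nor on the law of the couplings. For $d=3$ the numerical value $\theta\approx0.255$ of [15] gives $3.255$ and $2.170$.

The paper is arranged as follows.

In §2 we collect the background on the dynamics of $\mathcal R$, including a quantitative form of low-temperature order.

In §3 we exclude an intermediate phase and prove (i).

In §4 we estimate the derivatives of the effective coupling in temperature and field.

In §5 we construct the distributions of zeros and prove (ii) and (iii).

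The central sections are §6 and §7, where we bound the mass of zeros from above and from below.

Some open questions are listed in §8.

## 2. Dynamics of the renormalization map

We use the following notation.

- $C,c$ are positive constants, independent of the levels $k,n,m$.
- $F_X(t)=P(|X|\le t)$, $\bar F_X=1-F_X$, and $p_X$ is the density of $X$.
- $X\succeq_\eta Y$ means $\bar F_X\ge\bar F_Y-\eta$, and $\succeq$ stands for $\succeq_0$.
- A *block of level $k$* is one of the copies $B$ of $\Gamma_k$ that make up $\Gamma_n$. Its effective coupling is $K_B$.
- In a branch, $X,Y$ are the couplings of its two blocks and $S=X\star Y$. The sum over the other $b-1$ branches is $W$. We write $S_k,W_k$ if the two blocks have level $k$.

Reversing the couplings at a site has the same effect as reversing its spin in the bond terms. We refer to this as *gauge symmetry*.

Put $\psi=\ln\cosh$, so that $x\star y=\frac12[\psi(x+y)-\psi(x-y)]$. Put also $x\wedge y=\operatorname{sgn}(xy)\min(|x|,|y|)$, and let $\mathcal R_0$ be $\mathcal R$ with $\wedge$ in place of $\star$. The partial derivatives $S_x,S_y$ of $x\star y$ satisfy
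$$S_x=\frac{\sinh2y}{\cosh2x+\cosh2y},\qquad|S_x|+|S_y|\le1.\tag{2.1}$$
Moreover $|x\wedge y|-\frac12\le|x\star y|\le|x\wedge y|$, and for $x,y>0$
$$0<xS_x+yS_y-x\star y\le\min(x\star y,1).\tag{2.2}$$
Indeed, $u\psi'(u)-\psi(u)$ increases with $|u|$ from $0$ to $\ln2$, and $x\star y$ is concave in each positive variable.

Let $\mathcal U$ be the class of symmetric unimodal laws, that is, mixtures of uniform laws on $[-a,a]$ with $a\ge0$. Equivalently, $\bar F$ is convex. We use two classical facts due to Wintner and Birnbaum (see [18]). The class $\mathcal U$ is closed under independent sums. For $V\in\mathcal U$, the function $s\mapsto P(|s+V|\le t)$ is even and nonincreasing in $|s|$. In particular, adding an independent $V\in\mathcal U$ preserves $\succeq$, and $X+V\succeq V$.

**Lemma 2.1.** *The maps $\mathcal R,\mathcal R_0$ preserve $\mathcal U$ and the order $\succeq$ on it. Moreover $\mathcal R_0X\succeq\mathcal RX$, and $\mathcal R(aX)\succeq a\mathcal RX$ for $a\ge1$.*

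**Proof.** By the facts above and (2.2), it suffices to show that $X\wedge Y$ and $X\star Y$ lie in $\mathcal U$. The first has the convex tail $\bar F_X^2$. For the second we may take $|X|,|Y|$ uniform on $[0,a_1]$ and $[0,a_2]$. The coordinate $u=-\ln\tanh x$ turns $\star$ into addition, and $|dx|=du/(2\sinh u)$. Let $u_i=u(a_i)$. At the point with coordinate $s>u_1+u_2$, the density of $|X\star Y|$ is proportional to
$$\int_{u_1}^{s-u_2}\frac{\sinh s\,du}{\sinh u\sinh(s-u)}=\ln\frac{\sinh(s-u_1)\sinh(s-u_2)}{\sinh u_1\sinh u_2}.$$
This increases with $s$, so it decreases with $x$. ∎

**Lemma 2.2.** *Let $X$ range over a subset of $\mathcal U$ on which $\ln|X|$ is tight, and let $\gamma>0$. There are $\eta_0>0$ and a compact interval $I\subset(0,\infty)$ with the following property. If $X'\in\mathcal U$, $X'\succeq_\eta X$ and $\eta\le\eta_0$, then $\bar F_{\mathcal RX}-\bar F_{\mathcal RX'}$ is at most $2b\eta$ on $I$ and at most $\gamma\eta$ outside $I$. The same holds for $\mathcal R_0$.*

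**Proof.** By monotonicity we may assume $\bar F_{X'}=(\bar F_X-\eta)_+$. A branch exceeds $s$ in modulus only if both its blocks do. Replacing one block at a time gives $0\le\bar F_S-\bar F_{S'}\le2\eta\bar F_X$.

Now replace the branches one at a time. Let $V$ be the sum of the other branches at a given step, so that $W\succeq V\succeq S'$. Put $f(s)=P(|s+V|\le t)$. The tail at $t$ drops by
$$\int(\bar F_S-\bar F_{S'})\,d(-f)\le2\eta\,\big(f(0)-\mathbb Ef(X)\big)\le2\eta\min\big(1,\;F_S(t)+2\eta,\;\bar F_{X+W}(t)\big).$$
Tightness completes the proof. ∎

**Lemma 2.3.** *There are a symmetric log-concave variable $X_*$ with $p_{X_*}(0)=1$ and a number $\lambda$ such that $\mathcal R_0X_*=\lambda X_*$ in law. They satisfy $b/4<\lambda^2<b/2$ and $-\ln\bar F_{X_*}(t)=o(t^2)$ as $t\to\infty$.*

**Proof.** The density $2p_X(x)\bar F_X(|x|)$ of $X\wedge Y$ is log-concave if $p_X$ is, and convolution preserves log-concavity. So $\mathcal R_0$ followed by rescaling acts continuously, in $L^1$, on the even log-concave densities with $p(0)=1$.

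Associate with $p$ the length $\ell(v)$ of $\{p>e^{-v}\}$. This is an isometry onto the set of nonnegative concave functions on $(0,\infty)$ with $\int\ell e^{-v}dv=1$. That set is convex and compact in $L^1(e^{-v}dv)$, so Schauder's theorem gives $X_*$.

We have $\lambda^2=b\,\mathbb E(X\wedge Y)^2/\mathbb EX^2$ for $X=X_*$. Log-concavity gives $\bar F(t)^2\ge\bar F(2t)$, so the ratio of moments is at least $1/4$. Equality holds only for a Laplace law. For the quantile function $Q$ of $|X|$, the ratio $Q(s)/s$ is nondecreasing. Chebyshev's integral inequality with weight $s^2$ then gives $\int_0^12(1-s)Q^2\le\frac12\int_0^1Q^2$. Equality holds only for a uniform law. Neither of these two laws is reproduced by $\mathcal R_0$.

Finally, requiring all branches to exceed $t$ shows that $H=\ln(2/\bar F_{X_*})$ satisfies $H(bt/\lambda)\le2bH(t)$. Since $2b<(b/\lambda)^2$, we get $H(t)=o(t^2)$. ∎

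We put $\theta=\log_2\lambda$. Note that $\lambda>1$. Call $\beta$ *ordered* if $|K_n|\to\infty$ in probability along a subsequence.

**Lemma 2.4.** *The ordered values form a nonempty open half-line. For each of them,*
$$C\lambda^nX_*\succeq K_n\succeq_{C\lambda^{-n}}c\lambda^nX_*,\tag{2.3}$$
$$p_{K_n},\ p_{W_n}\le C\lambda^{-n},\qquad F_{S_n}(s)\le C\lambda^{-n}(1+s).\tag{2.4}$$

**Proof.** The tail bound of Lemma 2.3 and the concavity of $F_J$ give $CX_*\succeq J$. The upper bound in (2.3) follows from Lemma 2.1.

Suppose $X\in\mathcal U$ and $X\succeq_{1/a}aX_*$, with $a$ large. The variable $X'=\operatorname{sgn}(X)(|X|-1)_+$ lies in $\mathcal U$. It satisfies $X'\succeq_{3/a}aX_*$ and $\mathcal RX\succeq\mathcal R_0X'$. Rescale by $a$ and apply Lemma 2.2 with $\gamma=1/(3\lambda)$. The density of $X_*$ is positive everywhere, so the error on $I$ is absorbed by a dilation with factor $1-C/a$. Hence
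$$\mathcal RX\succeq_{1/a'}a'X_*,\qquad a'=\lambda(a-C).$$
Iterating, we obtain the lower bound in (2.3) as soon as $K_n\succeq_{1/a_0}a_0X_*$ for one $n$, where $a_0$ is a large constant. For this it suffices that $\bar F_{K_n}(A)>1-1/a_0$, with $A$ another large constant. This condition is open and increasing in $\beta$, and it holds for large $\beta$. The first assertion and (2.3) follow. So does the bound on $F_{S_n}$, because $F_{S_n}(s)\le2F_{K_n}(s+\frac12)$.

It remains to bound the densities. Condition on the lengths of the uniform laws in the mixtures representing three of the branches. This gives
$$F_{K_{n+1}}(t)\le F_{W_n}(t)\le t\int_t^\infty F_{S_n}(s)^3s^{-2}\,ds.\tag{2.5}$$
The integral over $s\ge1$ is $O(\lambda^{-n})$. For $s\le1$, the inequality $|x\star y|\le s$ implies $|x\wedge y|\le2\sqrt s$. Hence $F_{S_n}(s)\le4F_{K_n}(\sqrt s)$. In particular each $K_n$ has a bounded density, by induction.

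Suppose $F_{K_n}(t)\le\varepsilon t^\alpha$ on $[0,1]$, with $0<\alpha\le1$. Then (2.5) gives, on the same interval,
$$F_{W_n}(t)\le C(\varepsilon^3+\lambda^{-n})\,t^{\min(1,5\alpha/4)},$$
with $C$ independent of $\alpha$. Fix a small $\varepsilon$. For large $n$ the assumption holds with some $\alpha>0$, because $F_{K_n}(1)\to0$. After finitely many iterations the exponent equals $1$, and the coefficients are $O(\lambda^{-n})$. This proves (2.4). ∎

## 3. There is only one critical temperature

Consider the percolation map $g(q)=1-(1-q^2)^b$. It has one inflection point in $(0,1)$, and $g'(0)=g'(1)=0$. So it has exactly one fixed point $q_*\in(0,1)$, and
$$\Lambda:=g'(q_*)=2bq_*(1-q_*^2)^{b-1}=\frac{2bq_*}{1+q_*}>1.$$
For $x\ge y\ge0$, concavity gives $\tanh(x+y)+\tanh(x-y)\le2\tanh x$. Hence $1-\mathbb E\tanh|\cdot|$ is supermultiplicative on sums of independent symmetric variables, and
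$$\mathbb E\tanh|\mathcal RX|\le g(\mathbb E\tanh|X|).$$
Call $\beta$ *paramagnetic* if $\mathbb E\tanh|K_n|<q_*$ for some $n$. Since $g(q)\le bq^2$, this implies $\mathbb E\tanh|K_n|\le Ce^{-cL}$. The paramagnetic values form an open interval starting at $0$. The values that are neither paramagnetic nor ordered will be called *intermediate*. They form a nonempty compact interval, which we must reduce to a point.

Compactify $\mathcal U$ by allowing an atom of $|X|$ at infinity, and declare a sum infinite if one of its terms is. The map $\mathcal R$ extends continuously. Indeed, large terms do not cancel, since $P(|S|>A,\ |S+W|\le t)\le t/A$ by unimodality. Both $P(X\ne0)$ and $P(|X|=\infty)$ evolve by $g$.

Fix an intermediate $\beta$ and let $\Omega$ be the set of limit laws of $K_n$. It is compact and $\mathcal R\Omega=\Omega$. Every $X\in\Omega$ satisfies
$$\mathbb E\tanh|X|\ge q_*\ge P(|X|=\infty).\tag{3.1}$$
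For the second inequality, note that otherwise $\mathcal R^kX\to\infty$ and $\beta$ would be ordered.

**Lemma 3.1.** *The laws in $\Omega$ have no atoms at $0$ or $\infty$, and their supports are unbounded.*

**Proof.** Let $\Pi$ be the law with mass $q_*$ at infinity and the rest at zero. We first show that $\Pi\notin\Omega$. Put $w(x)=e^{-|x|}\tanh^2x$ and $M(X)=\mathbb Ew(X)$. We claim that
$$M(\mathcal RX)\ge(\Lambda-o(1))M(X)\qquad\text{as }X\to\Pi,\ X\in\mathcal U.\tag{3.2}$$

Since the density is monotone, the region $|X|>A$ contributes a fraction of $M(X)$ that is uniformly small for large $A$. If $|x|\le A<|y|$, then $w(x\star y)\ge w(x)\tanh^2A$. Hence $M(S)\ge(2q_*-o(1))M(X)$.

Next fix a small $\delta$. On the event that all branches are at most $\delta$ in modulus, $w$ of their sum is $1-O(\delta)$ times its square. The squares add in expectation, and $S^2\ge w(S)$. If one branch $S$ exceeds $\delta$ in modulus and the others are at most $\delta^2$, then $w$ of the sum is at least $(1-O(\delta))w(S)$. These events are disjoint, so
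$$M(\mathcal RX)\ge(1-O(\delta))\,b\,F_S(\delta^2)^{b-1}M(S).$$
As $F_S(\delta^2)\to1-q_*^2$, this proves (3.2).

If $\Pi\in\Omega$, there is a subsequence along which $M(K_{n+1})<M(K_n)$ and $M(K_{n+1})\to0$. Let $X$ be a limit of these $K_n$. By (3.1), $\mathcal RX=\Pi$. Since $g$ is injective, $X=\Pi$, contradicting (3.2).

The minimum of $P(X\ne0)$ and the maximum of $P(|X|=\infty)$ over $\Omega$ are attained, and both are fixed points of $g$. By (3.1) and $\Pi\notin\Omega$, the minimum is $1$.

Suppose the maximum is $q_*$, attained at $X$. Let $\varphi_k$ be the characteristic function of $\mathcal R^kX$ conditioned to be finite. A finite branch contains an infinite block with conditional probability $a=\Lambda/b$. Therefore
$$|\varphi_{k+1}|\le(1-a+a|\varphi_k|)^b.$$
Since $ab>1$, the map $s\mapsto(1-a+as)^b$ attracts $[0,1)$ to a point $s_*<1$. So $\limsup|\varphi_k(u)|\le s_*$ for all $u\ne0$, and the conditioned laws are not tight. Some law in $\Omega$ then has mass greater than $q_*$ at infinity, contrary to (3.1).

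Finally, the upper end of the support evolves by $x\mapsto b(x\star x)$. Its infimum over $\Omega$ is a fixed point of this map, with $\tanh x\ge q_*$. But for finite $x$ of this size, $\tanh(b(x\star x))>g(\tanh x)\ge\tanh x$. So the infimum is infinite. ∎

Thus $\ln|K_n|$ is tight at every intermediate value.

**Lemma 3.2.** *There is only one intermediate value.*

**Proof.** Suppose $\beta<\beta'$ are intermediate, with couplings $K_n,K_n'$. By Lemma 2.1, $K_n'\succeq a_0K_n$ for all $n$, where $a_0=\beta'/\beta$. By tightness there is $a_1>a_0$ such that $K_n'\succeq_{1/4}a_1K_n$ holds for no $n$. Apply Lemma 2.2 with $\gamma=\frac12$ to the family $\{aK_n:a_0\le a\le a_1,\ n\ge0\}$, and let $I$ be the resulting interval.

Let $X\in\Omega$ and $a>1$. By Lemma 3.1, $X$ has a positive density. By (2.2), the tail of $aX\star aY$ is then strictly greater than that of $a(X\star Y)$ on $(0,\infty)$. The integral formula in the proof of Lemma 2.2 gives $\bar F_{\mathcal R(aX)}>\bar F_{a\mathcal RX}$ on $(0,\infty)$. By compactness there is $\delta>0$ such that
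$$\bar F_{\mathcal R(aK_n)}\ge\bar F_{aK_{n+1}}+\delta\quad\text{on }I$$
for all large $n$ and all $a\in[a_0,a_1]$.

Fix $0<\eta\le\min(\eta_0,\delta/(2b),\frac14)$. For such $n$ and $a$, the relation $K_n'\succeq_\eta aK_n$ implies $K_{n+1}'\succeq_{\eta/2}aK_{n+1}$. Concavity of $F$ gives $V\succeq_\varepsilon(1+\varepsilon)V$ for every $V\in\mathcal U$. Therefore
$$K_{n+1}'\succeq_\eta(1+\eta/2)\,aK_{n+1}.$$
After finitely many steps the factor exceeds $a_1$, a contradiction. ∎

Denote the intermediate value by $\beta_c$. Together with Lemma 2.4, this proves (i).

## 4. Derivatives of the effective coupling

Fix $\beta>0$. We treat the two limits in (1.1) together, by regarding the partition functions as functions of one complex variable $z$.

- In the *temperature case* the parameters are $(\beta+z,0)$, and we put $\kappa=b$.
- In the *field case* they are $(\beta,z)$, and we put $\kappa=2b$.

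We also replace the field $h$ at each inner site $x$ by $\omega_xh$, with independent uniform signs $\omega_x$. By gauge symmetry this does not change the joint law of the four functions $Z_n^{\sigma\sigma'}$. Unless an argument is displayed, $K_n,X,Y,S$ denote values at $z=0$. Set
$$D_n=\frac12\frac d{dz}\ln\frac{Z_n^{++}}{Z_n^{+-}}\Big|_{z=0}.$$
The law of $(K_n,D_n)$ is invariant under a simultaneous change of sign.

In this section $\beta>\beta_c$. We show that $D_n$ is of order $\kappa^{n/2}$, as the droplet theory predicts [7, 14]. The first two lemmas concern the temperature case.

For a block $B$ of level $k$ in $\Gamma_n$ put $w_B=\partial K_n/\partial K_B$. Summing over the blocks of level $k$, we have $D_n=\sum w_BD_B$. Also $\sum|w_B|\le b^{n-k}$ and $|w_B|\le1$, by (2.1).

**Lemma 4.1.** *Let $f_B\ge0$ be one fixed function of the couplings inside $B$. Then*
$$\mathbb E\sum|w_B|f_B\le Cb^{n-k}\,\mathbb Ef_B,\qquad\mathbb E\sum w_B^2\ge(1-C\lambda^{-k})\,b^{n-k}.$$

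**Proof.** The function $\pi_k(x)=\mathbb E(|w_B|\mid K_B=x)$ satisfies $\pi_n=1$ and
$$\pi_k(x)=\mathbb E\big[|S_x(x,Y)|\,\pi_{k+1}(x\star Y+W_k)\big].$$
By downward induction it is even and nonincreasing in $|x|$. By (2.3) and (2.4), $F_{W_k}\le CF_{K_{k+1}}$. Hence
$$\sup\pi_k\le\mathbb E\pi_{k+1}(W_k)\le C\,\mathbb E\pi_{k+1}(K_{k+1})\le C2^{k-n}.$$
The last step uses the bound on $\sum|w_B|$ and the symmetry between blocks. This proves the first estimate.

For the second, use $S_x^2+S_y^2=1-\frac12\psi''(x+y)-\frac12\psi''(x-y)$. By (2.4), $\mathbb E\psi''(X\pm Y)\le C\lambda^{-k}$ at level $k$. So $N_k=\mathbb E\sum w_B^2$ satisfies $N_k\ge bN_{k+1}-Cb^{n-k}\lambda^{-k}$, with $N_n=1$. Summation gives the claim. ∎

**Lemma 4.2.** *The function $m_n(x)=\mathbb E(D_n\mid K_n=x)$ satisfies $|m_n(x)|\le C|x|$.*

**Proof.** Suppose $|m_n(x)|\le A_n|x|$; we can take $A_0=1/\beta$. For $x>0$ put $\Delta=p_W(x-|S|)-p_W(x+|S|)\ge0$, and let $p=p_{K_{n+1}}$. By symmetry and exchangeability of the branches,
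$$m_{n+1}(x)p(x)=\tfrac b2\,\mathbb E\big[\operatorname{sgn}(S)\,(S_xm_n(X)+S_ym_n(Y))\,\Delta\big],\qquad xp(x)=\tfrac b2\,\mathbb E\big[|S|\Delta\big].$$
Hence (2.2) gives $|m_{n+1}(x)|\le A_n(x+\varepsilon(x))$, where
$$\varepsilon(x)p(x)=\tfrac b2\,\mathbb E\big[\min(|S|,1)\Delta\big].$$

We always have $\varepsilon(x)\le b$. For $x\le c\lambda^n$ with $c$ small, (2.3), (2.4) and unimodality give $p(x)\ge c\lambda^{-n}$. They also give $\min(s,1)p_S(s)\le C\lambda^{-n}$. Finally,
$$\int_0^\infty\big(p_W(x-s)-p_W(x+s)\big)ds=F_W(x)\le C\lambda^{-n}x.$$
So $\varepsilon(x)\le C\lambda^{-n}x$ for all $x>0$, and $A_{n+1}\le(1+C\lambda^{-n})A_n$. ∎

**Lemma 4.3.** *In both cases $\|D_n\|_q\le C_q\kappa^{n/2}$ for every $q\ge2$, and $\mathbb E\operatorname{Var}(D_n\mid K_n)\ge c\kappa^n$ for large $n$.*

**Proof.** *Temperature case.* Let $\mathcal G_k$ be generated by the effective couplings of level $k$. These $\sigma$-algebras decrease, and $\mathbb E(D_n\mid\mathcal G_k)=\sum w_Bm_k(K_B)$. Thus
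$$\mathbb E(D_n\mid\mathcal G_{k-1})-\mathbb E(D_n\mid\mathcal G_k)=\sum_{B\text{ of level }k}w_B\eta_B,$$
where $\eta_B=\mathbb E(D_B\mid\mathcal G_{k-1})-m_k(K_B)$. Given $\mathcal G_k$, the $\eta_B$ are independent and centred. By Lemma 4.2 and (2.3), $\|\eta_B\|_q\le C_q\lambda^k$. The Marcinkiewicz–Zygmund and Hölder inequalities and Lemma 4.1 give
$$\mathbb E\Big|\sum w_B\eta_B\Big|^q\le C_qb^{(n-k)(q/2-1)}\,\mathbb E\sum|w_B||\eta_B|^q\le C_q\big(b^{(n-k)/2}\lambda^k\big)^q.$$
Since $\lambda<\sqrt b$, summing the norms over $k$ and adding $m_n(K_n)$ proves the upper bound.

Now fix $k\ge1$ so large that $\mathbb E\sum w_B^2\ge b^{n-k}/2$. With $V(x)=\operatorname{Var}(D_k\mid K_k=x)$ we have
$$\mathbb E\operatorname{Var}(D_n\mid K_n)\ge\mathbb E\sum w_B^2V(K_B).$$
Blocks with $V(K_B)<\delta$ contribute at most $Cb^{n-k}P(V(K_k)<\delta)$ to $\mathbb E\sum w_B^2$. So it suffices to show that $V(K_k)>0$ almost surely. This holds if $(K_k,D_k)$ has a joint density. The pair is a real-analytic function of the couplings, so we only need its differential to have rank two somewhere.

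Give the bonds of one branch the value $s/\beta$, those of another the value $t/\beta$, and the rest the value $0$. Then $K_k=f(s)+f(t)$ and $\beta D_k=sf'(s)+tf'(t)$ for some function $f$. The Jacobian vanishes identically only if $f$ is a power. This is impossible, because $f(s)=O(s^2)$ at zero and $0<f(s)\le Cs$ for $s>0$.

*Field case.* At $z=0$ write $\langle\sigma_x\rangle^{\sigma\sigma'}=\alpha_x\sigma+\alpha_x'\sigma'$. Then $D_n=\sum\omega_x\alpha_x'$, and Khintchine's inequality gives the upper bound. By gauge symmetry and the symmetry between the poles,
$$\mathbb E\operatorname{Var}(D_n\mid K_n)=\tfrac12\sum_x\mathbb E\big(\langle\sigma_x\rangle^{++}\big)^2.$$
Let $x$ be a pole of a block of level $k$, and take two independent samples of the Gibbs measure. Suppose they differ at $x$. Then, for some branch in the chain containing this block, they agree at the poles and differ at the middle site. For a branch made of blocks of level $j$ this has mean probability at most $\mathbb E\psi''(X+Y)\le C\lambda^{-j}$. Hence $\mathbb E(\langle\sigma_x\rangle^{++})^2\ge1-C\lambda^{-k}$. For a large fixed $k$ there are at least $c(2b)^n$ such sites. ∎

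## 5. The limit distribution of zeros

Let $w$ lie in a compact subset of the right half-plane. For $(A,B)\in\mathbb C^2\setminus\{0\}$ we have
$$\mathbb E\,|Ae^{wJ}+Be^{-wJ}|^{-1/2}\le C(|A|+|B|)^{-1/2}.\tag{5.1}$$
Indeed, the modulus is at least $\max(|A|,|B|)\,e^{-|wJ|}(1-e^{-2|J\operatorname{Re}w-t|})$, where $t=\frac12\ln|B/A|$. Now use Hölder's inequality and the boundedness of $p_J$.

**Lemma 5.1.** *The functions $(2b)^{-n}\ln|Z_n(z)|$ converge almost surely in $L^1_{\rm loc}$ to a nonrandom subharmonic function $\mathcal F$. Their expectations converge to $\mathcal F$ pointwise, and so do the means of these expectations over circles. In the temperature case the domain is $\operatorname{Re}(\beta+z)>0$.*

**Proof.** Put $\mathcal F_n=(2b)^{-n}\mathbb E\ln\max_{\sigma,\sigma'}|Z_n^{\sigma\sigma'}|$. These functions are subharmonic, and $\mathcal F_n(0)\ge0$. On a compact set, the triangle inequality shows that $\mathcal F_n+C(2b)^{-n}$ decreases. Let $\mathcal F$ be the limit.

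As a function of one coupling, $Z_n^{\sigma\sigma'}$ has the form appearing in (5.1). Its log-modulus thus differs from $\ln(|A|+|B|)$ by a variable of bounded second moment. The Efron–Stein inequality gives $\operatorname{Var}\ln|Z_n^{\sigma\sigma'}|\le C(2b)^n$. The four functions have the same law, by gauge symmetry. Hence $(2b)^{-n}\mathbb E\ln|Z_n|-\mathcal F_n\to0$ locally uniformly.

By Borel–Cantelli and Fubini, almost surely $(2b)^{-n}\ln|Z_n|\to\mathcal F$ almost everywhere. These subharmonic functions are almost surely locally uniformly bounded above, so they converge in $L^1_{\rm loc}$ [19]. ∎

Taking Laplacians proves (ii). From now on $\operatorname{av}$ denotes the mean over the circle $|z|=r$. Let $N(r)$ be the mass of $\mathbb D(0,r)$ under $\Delta\mathcal F/2\pi$. By Jensen's formula,
$$\mathcal J(r):=\int_0^rN(t)\frac{dt}t=\lim_{m\to\infty}(2b)^{-m}\,\mathbb E\operatorname{av}\ln\Big|\frac{Z_m(z)}{Z_m(0)}\Big|.\tag{5.2}$$
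We have $N(r)\le\mathcal J(er)$ and $N(r)\ln(1/r)\ge\mathcal J(r)-\mathcal J(r^2)$. It is therefore enough to prove (iii) and (iv) with $\mathcal J(r)$ in place of the mass.

For a block or a branch put $\xi^{\sigma\sigma'}(z)=\ln\big(Z^{\sigma\sigma'}(z)/Z^{\sigma\sigma'}(0)\big)$. Let $\|\xi\|$ be the diameter of the set of these four numbers.

**Lemma 5.2.** *In the temperature case with $\beta<\beta_c$, we have $\mathcal J(r)\le C\exp(-cr^{-1/(2d)})$.*

**Proof.** Call a block *calm* if $r\sum_{e\in B}|J_e|\le\frac1{10}$. In a calm block $\xi$ is holomorphic and $|\xi^{\sigma\sigma'}|\le\frac18$ for $|z|\le r$. In the strip $|\operatorname{Im}x|,|\operatorname{Im}y|\le\frac18$ we have $|x\star y|\le C\min(|x|,|y|,|xy|)$. Therefore
$$t_k=\mathbb E\Big[\min\big(1,\sup_{|z|\le r}|K_k(z)|\big);\ \text{calm}\Big]$$
satisfies $t_{k+1}\le Ct_k^2$. By (i), $t_k$ is small for a suitable fixed $k$ and all small $r$. Hence $t_n\le Ce^{-c2^n}$.

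Choose $n$ with $(2b)^n\asymp r^{-1/2}$. A block of level $n$ is then calm except with probability $e^{-c/r}$. The ratio $Z_m(z)/Z_m(0)$ is a Gibbs average of the product of the factors $e^{\xi_B}$ over the blocks of level $n$. So (5.2) gives
$$\mathcal J(r)\le(2b)^{-n}\,\mathbb E\operatorname{av}\max_{\sigma,\sigma'}\operatorname{Re}\xi_n^{\sigma\sigma'}.$$
For a calm block the maximum is at most $\operatorname{Re}\xi_n^{++}+2|K_n(z)-K_n(0)|$, and the first term has mean zero on the circle. For any block it is at most $r\sum|J_e|$. Thus $\mathcal J(r)\le Ct_n+Ce^{-c/r}$. ∎

This proves (iii).

## 6. The upper bound in the spin-glass phase

From now on $\beta>\beta_c$. We begin with a heuristic reason for (1.1). A branch of length $L$ has $|X+Y|\le1$ with probability about $L^{-\theta}$. If its poles are aligned, its middle spin is nearly free and contributes a factor like $\cosh(zD_n)$. This factor vanishes at distance $r\approx\kappa^{-n/2}$. So there should be about $L^{-d-\theta}=(2b\lambda)^{-n}$ zeros per bond within that distance.

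The difficulty is that, on such a disk, we cannot control the complex renormalization beyond level $n$. For the upper bound we dominate it by a real one. For the lower bound, in §7, we use an estimate that is uniform in the higher levels.

Consider a branch with blocks $B',B''$ and middle spin $\tau$. For given $\sigma,\sigma'$ put
$$\phi=\sigma X+\sigma'Y,\qquad\zeta_\tau=\xi_{B'}^{\sigma\tau}+\xi_{B''}^{\tau\sigma'}+\omega h\tau,\qquad v=\tfrac12(\zeta_+-\zeta_-).$$
Summation over $\tau$ gives
$$\xi^{\sigma\sigma'}_{\rm branch}=\tfrac12(\zeta_++\zeta_-)+\psi(\phi+v)-\psi(\phi)=\langle\zeta_\tau\rangle+\rho(\phi,v).\tag{6.1}$$
Here $\langle\cdot\rangle$ is the average with weights proportional to $e^{\phi\tau}$, and
$$\rho(\phi,v)=\psi(\phi+v)-\psi(\phi)-v\psi'(\phi).$$
The array $\xi$ of a block is the sum of the arrays of its branches.

**Lemma 6.1.** *Fix $\varepsilon>0$. Outside an event whose probability is $O(e^{-An})$ for every $A$, the functions $Z_n^{\sigma\sigma'}$ have no zeros in $|z|\le\kappa^{-n/2-2\varepsilon n}$, and $\|\xi_n\|\le1$ there.*

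**Proof.** Let $\dot\xi$ be the derivative at $0$. By Lemma 4.3 and a union bound, outside such an event $\|\dot\xi_B\|\le\kappa^{k/2+\varepsilon n}$ for all blocks of all levels $k\le n$.

The linear part of the recursion (6.1) multiplies the maximal diameter by at most $\kappa$. In the field case this is clear, since there are $2b$ sub-blocks. In the temperature case the arrays depend only on $\sigma\sigma'$, and it follows from (2.1). Also $|\rho|\le C|v|^2$ for $|v|\le1$. As long as this last condition holds, no zeros appear and
$$\|\xi_B-z\dot\xi_B\|\le\kappa\max_{B'}\|\xi_{B'}-z\dot\xi_{B'}\|+C\big(\max_{B'}\|\xi_{B'}\|+|z|\big)^2,$$
where $B'$ runs over the $2b$ sub-blocks.

Put $s_k=\kappa^{(k-n)/2-\varepsilon n}$, so that $\|z\dot\xi_B\|\le s_k$ at level $k$. Since $\kappa s_{k-1}^2=s_k^2$, induction gives $\|\xi_B-z\dot\xi_B\|\le Cks_k^2\le s_k$ for large $n$. ∎

**Lemma 6.2.** *If $r=\kappa^{-n/2-2\varepsilon n}$, then $\mathcal J(r)\le C(2b\lambda)^{-n}$.*

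**Proof.** At level $n$ put $\tilde\xi=\operatorname{Re}\xi$. Define $\tilde\xi$ at higher levels by (6.1), with $\operatorname{Re}h$ in place of $h$. This amounts to replacing all the weights at level $n$ by their moduli. Hence $\ln|Z_m(z)/Z_m(0)|\le\tilde\xi_m^{++}(z)$. Put $j_B=\max_{\sigma,\sigma'}\operatorname{av}\tilde\xi_B^{\sigma\sigma'}$. By (5.2), it suffices to bound $(2b)^{-m}\mathbb Ej_m$.

*Level $n$.* On the good event of Lemma 6.1 we have $j_n=0$ and $\|\tilde\xi_n\|\le1$. In general, put $\Sigma=\sum_e(1+|J_e|)$. Then $j_n\le r\Sigma$. Moreover $2r\Sigma-\tilde\xi_n^{\sigma\sigma'}$ is nonnegative and superharmonic in $|z|<2r$. By the Riesz representation, the $L^2$ mean of such a function on $|z|=r$ is at most $C$ times its value at $0$. Therefore
$$\mathbb Ej_n\le C\lambda^{-n},\qquad\operatorname{av}u^2\le C,\quad\text{where }u(z)^2=\mathbb E\|\tilde\xi_n(z)\|^2+r^2.$$

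*Second moments.* We claim that for $m\ge n$
$$\mathbb E\|\tilde\xi_m\|^2\le C(m-n+1)^2(2b)^{m-n}u^2.\tag{6.2}$$
Write $\tilde\xi_m^{\sigma\sigma'}=c_m+k_m\sigma\sigma'+a_m\sigma+a_m'\sigma'$. In the temperature case $a_m=a_m'=0$.

In the field case, reversing all signs $\omega_x$ inside one block $B$ of level $n$ changes each entry of $\tilde\xi_m$ by at most $\|\tilde\xi_B\|$. Reversing the sign at one of the remaining sites changes it by at most $2r$. Performing all these reversals changes the signs of $a_m$ and $a_m'$. The Efron–Stein inequality for these reversals gives $\|a_m\|_2,\|a_m'\|_2\le C(2b)^{(m-n)/2}u$.

The coefficient $k_{m+1}$ is a sum of $b$ independent terms, each symmetric by gauge symmetry. By (2.1), each term is at most $\max(|k_{B'}|,|k_{B''}|)+|a'_{B'}|+|a_{B''}|+r$ in modulus. Thus
$$\|k_{m+1}\|_2\le\sqrt{2b}\,\|k_m\|_2+C(2b)^{(m-n)/2}u,$$
and (6.2) follows.

*The remainders.* For real arguments, $\rho$ is nonnegative and convex in $v$, and
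$$\int_{\mathbb R}\rho(\phi,v)\,d\phi=v^2.$$
Write $v=v'+v''$, with $v'$ independent of $B''$ and $v''$ independent of $B'$. Then $2\rho(\phi,v)\le\rho(\phi,2v')+\rho(\phi,2v'')$. Integrate the first term over $Y$ and the second over $X$, using (2.4). For a branch made of blocks of level $m$ this gives
$$\mathbb E\rho(\phi,v)\le C\lambda^{-m}\big(\mathbb E\|\tilde\xi_m\|^2+r^2\big).$$

The weights in $\langle\zeta_\tau\rangle$ do not depend on $z$, and $\operatorname{av}\operatorname{Re}h=0$. Averaging (6.1) over the circle, we obtain
$$\mathbb Ej_{m+1}\le2b\,\mathbb Ej_m+C\lambda^{-m}(m-n+1)^2(2b)^{m-n}.$$
Since $\lambda>1$, summation gives $(2b)^{-m}\mathbb Ej_m\le C(2b\lambda)^{-n}$. ∎

## 7. The lower bound in the spin-glass phase

In this section $n$ is large and $r=n^3\kappa^{-n/2}$. We first find blocks that have many zeros in $|z|<r$. We then show that dividing out these zeros lowers the mean in (5.2). That mean stays nonnegative, so it must have been large.

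Call a block of level $n$, or a branch made of two such blocks, *regular* if its four partition functions have no zeros in $|z|\le r$ and $\|\xi\|\le\lambda^{n/4}$ there.

**Lemma 7.1.** *The probability of being regular tends to $1$.*

**Proof.** Take a small $\varepsilon$ and put $k=\lfloor(1-5\varepsilon)n\rfloor$. Then $r\le\kappa^{-k/2-2\varepsilon k}$. With probability tending to $1$, all sub-blocks of level $k$ satisfy the conclusion of Lemma 6.1.

By (2.4), all the branches above level $k$ have $|X\pm Y|\ge\lambda^{n/2}$, except with probability $C(2b)^{n-k}\lambda^{n/2-k}\to0$. In such a branch, $|v|\le2\lambda^{n/4}$ implies $\cosh(\phi+v)\ne0$ and $|\rho|\le1$. Induction in (6.1) gives $\|\xi\|\le C(2b)^{n-k}\le\lambda^{n/4}$. ∎

Call a branch *resonant* if its two blocks are regular and
$$|X+Y|\le1,\qquad|X|\le R\lambda^n,\qquad\Big|\frac{dv}{dz}(0)\Big|\ge c_0\kappa^{n/2}\ \text{ for }\sigma=\sigma'=+.$$

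**Lemma 7.2.** *For suitable constants $R,c_0$, a branch is resonant with probability at least $c\lambda^{-n}$. Each of the functions $Z^{++},Z^{--}$ of a resonant branch has at least $n^2$ zeros in $|z|<r/3$.*

**Proof.** By gauge symmetry we can write $X+Y=K-K'$ and $\frac{dv}{dz}(0)=D-D'+O(1)$, where $(K,D)$ and $(K',D')$ are independent copies of $(K_n,D_n)$. Divide the line into unit intervals $I$ and put
$$p_I=P(K\in I),\qquad q_I=P\big(|D-D'|\ge2c_0\kappa^{n/2}\mid K,K'\in I\big).$$
Lemma 4.3 and the Paley–Zygmund inequality give $\sum p_Iq_I\ge c$ for small $c_0$. By (2.3), for large $R$ this remains true when we keep only the intervals inside $[-R\lambda^n,R\lambda^n]$. By Cauchy–Schwarz, the sum of $p_I^2q_I$ over these intervals is at least $c\lambda^{-n}$. The event that $|X+Y|\le1$ while one block is irregular has probability $o(\lambda^{-n})$, by (2.4) and Lemma 7.1. This proves the first claim.

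By (6.1), $Z^{++}$ vanishes where $\cosh(\phi+v)$ does. We use Landau's theorem [20]: if $f$ is holomorphic in $|z|<s$, omits the two values $\pm i\pi/2$, and has $|f(0)|\le1$, then $s|f'(0)|\le C$. Apply it with $s=r/3$ to $f=(\phi+v)/(2j+1)$, for $0\le j<n^2$. Here $s|f'(0)|\ge cn$. So $\phi+v$ takes one of the values $\pm(2j+1)i\pi/2$ for each $j$. Finally, $Z^{--}(z)$ equals $Z^{++}(z)$ in the temperature case and $Z^{++}(-z)$ in the field case. ∎

In a block of level $n+1$, let $S^{(i)}$ be the coupling of the $i$th branch. Let $\mathcal E=\sum J_e\,\partial/\partial J_e$, the sum being over the bonds of the second branch. Call the block *marked* if its first branch is resonant, the others are regular, and
$$|\mathcal ES^{(2)}|\ge1,\qquad S^{(2)}+\dots+S^{(b)}\ge(R+3)\lambda^n.$$

A block is marked with probability at least $c\lambda^{-n}$. Indeed, $\mathcal ES^{(2)}=\beta\,\partial_\beta S^{(2)}$, and $\partial_\beta K_{n+1}$ is a sum of $b$ independent symmetric copies of $\partial_\beta S^{(2)}$. So Lemma 4.3 and Paley–Zygmund give $P(|\mathcal ES^{(2)}|\ge1,\ S^{(2)}\ge0)\ge c$. By (2.3), the last branch exceeds $(R+3)\lambda^n$ with probability at least $c$. Each remaining branch is nonnegative with probability $\frac12$. Lemmas 7.1 and 7.2 supply the other conditions.

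In a marked block $B$, aligned poles dominate. On at least half of the circle $|z|=r$,
$$\min_\sigma|Z_B^{\sigma\sigma}|\ge e^{\lambda^n}\max_\sigma|Z_B^{\sigma,-\sigma}|.\tag{7.1}$$
To see this, note that the first branch contributes $|\cosh(\phi+v)|$, up to a common factor and errors $e^{O(\lambda^{n/4})}$. For opposite poles this is at most $e^{(2R+1)\lambda^n}$. For aligned poles its logarithm is subharmonic, nonnegative at $0$, and at most $C\lambda^{n/4}$. So this logarithm exceeds $-\lambda^n$ outside a fraction $o(1)$ of the circle. The other branches favour alignment by a factor at least $e^{2(R+3)\lambda^n-O(\lambda^{n/4})}$, and (7.1) follows.

We *modify* a marked block as follows. For each $\sigma$, let $\mathcal B_\sigma$ be the Blaschke product in $|z|<r$ formed from $n^2$ zeros of $Z_B^{\sigma\sigma}$ given by Lemma 7.2. In the temperature case take $\mathcal B_+=\mathcal B_-$. Multiply $Z_B^{\sigma\sigma}$ by $\mathcal B_\sigma(0)/\mathcal B_\sigma(z)$. The function remains holomorphic in the disk and keeps its value at $0$. On the circle its modulus is multiplied by at most $3^{-n^2}$.

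**Lemma 7.3.** $\mathcal J(r)\ge c(2b\lambda)^{-n}$.

**Proof.** Let $m\ge n+2$. The blocks of level $n+1$ in $\Gamma_m$ come in pairs joined in series. Choose one *candidate* in each pair. Go through the candidates in turn and modify the marked ones. We claim that each step lowers $\mathbb E\operatorname{av}\ln|Z|$ by at least $c\lambda^{-n}$, where $Z$ is the current total partition function.

The lemma follows from this claim and (5.2). There are $\frac12(2b)^{m-n-1}$ steps. The final function is holomorphic in the disk and equals $Z_m(0)$ at the centre, so the mean of its log-modulus is at least $\ln Z_m(0)$.

Before the step at a candidate $B$ we have
$$Z=\sum_{\sigma,\sigma'}A^{\sigma\sigma'}Z_B^{\sigma\sigma'},$$
where the functions $A^{\sigma\sigma'}$ are independent of the interior of $B$. In the temperature case we symmetrize them, so that $A^{\sigma\sigma'}=A^{-\sigma,-\sigma'}$. Let $\mathcal M$ be the largest modulus of the four terms, and let $\hat Z$ be the function after the step. We compare both $Z$ and $\hat Z$ with $\mathcal M$.

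*The gain.* On the circle we always have $|\hat Z|\le4\mathcal M$. Let $\sigma'$ be the spin that $B$ shares with its partner. The partner is never modified. Reversing its couplings at the shared site preserves the law and replaces $A^{\sigma\sigma'}$ by $e^{\pm2h}A^{\sigma,-\sigma'}$. So for each $z$, with probability at least $\frac12$ and independently of $B$,
$$\max_\sigma|A^{\sigma\sigma}|\ge e^{-1}\max_{\sigma,\sigma'}|A^{\sigma\sigma'}|.$$
If this and (7.1) hold for a marked block, then $|\hat Z|\le4\cdot3^{-n^2}\mathcal M$. Hence
$$\mathbb E\big[\operatorname{av}\ln(\mathcal M/|\hat Z|)\mid B\text{ marked}\big]\ge n^2/4-C.\tag{7.2}$$

*The loss.* We must show that the four terms of $Z$ do not cancel too well. For a function $f(\sigma,\sigma')$ write $[f]=Z^{-1}\sum f\,A^{\sigma\sigma'}Z_B^{\sigma\sigma'}$. Then
$$\mathcal M/|Z|\le1+|[\sigma]|+|[\sigma']|+|[\sigma\sigma']|.\tag{7.3}$$
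Call a random function $Q(z)$ *tame* if $\mathbb E|Q|^\gamma\le e^{Cn}$ for some fixed $\gamma>0$, uniformly in $m$, in the step, and in almost all $z$ on the circle. Sums and products of boundedly many tame functions are tame. Marking has probability at least $c\lambda^{-n}$, so Jensen's inequality gives
$$\mathbb E\big[\operatorname{av}\ln(2+|Q|)\mid B\text{ marked}\big]\le Cn\qquad\text{for tame }Q.\tag{7.4}$$

First we show that $[\sigma]$ and $[\sigma']$ are tame. They vanish in the temperature case. In the field case take a site $x\in B$ of degree two adjacent to the pole carrying $\sigma$. Let $y$ be its other neighbour, and let $s,t$ be the values of $\tanh\beta J_e$ on its two bonds. Summing over $\sigma_x$ produces the factor
$$1+st\,\sigma\sigma_y+\omega_x(s\sigma+t\sigma_y)\tanh z,$$
times a product of hyperbolic cosines. Let $\mathcal N$ be the largest modulus of the four partition functions with $x$ deleted and with $1$, $\sigma$, $\sigma_y$ or $\sigma\sigma_y$ inserted. Apart from the cosines, $Z$ is a polynomial in $s,t$ with a coefficient of modulus at least $cr\mathcal N$. Applying (5.1) to the two bonds, we see that the conditional mean of $|Z|^{-1/2}$ is at most $C(r\mathcal N)^{-1/2}$. The numerator of $[\sigma]$ is at most $C\mathcal N$ times the cosines. So $[\sigma]$ is tame, and likewise $[\sigma']$.

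Next, (5.1) gives $\mathbb E|J_e\,\partial\ln Z/\partial J_e|^{1/4}\le C$ for every bond of $B$. Hence $\mathcal E\ln Z$ is tame. The same applies to the four partition functions of the second branch. Writing
$$\mathcal E\ln Z_{(2)}^{\sigma\sigma'}=Q_0+Q_1\sigma+Q_2\sigma'+Q_3\sigma\sigma',$$
we conclude that all the $Q_i$ are tame. By the chain rule,
$$\mathcal E\ln Z=Q_0+Q_1[\sigma]+Q_2[\sigma']+Q_3[\sigma\sigma'].$$
Therefore $Q_3[\sigma\sigma']$ is tame.

In a marked block, $Q_3$ is holomorphic in $|z|\le r$ and $|Q_3(0)|=|\mathcal ES^{(2)}|\ge1$. The sub-mean inequality gives $\operatorname{av}\ln_+|1/Q_3|\le\operatorname{av}\ln_+|Q_3|$. Combining this with (7.3) and (7.4), we obtain
$$\mathbb E\big[\operatorname{av}\ln(\mathcal M/|Z|)\mid B\text{ marked}\big]\le Cn.\tag{7.5}$$

For large $n$ the gain (7.2) exceeds the loss (7.5) by at least $1$. Multiplying by the probability of marking proves the claim. ∎

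The function $\mathcal J$ is monotone, and $\varepsilon$ in Lemma 6.2 is arbitrary. Lemmas 6.2 and 7.3 therefore give
$$\lim_{r\to0}\frac{\ln\mathcal J(r)}{\ln r}=\frac{2\ln(2b\lambda)}{\ln\kappa}.$$
Since $2b\lambda=2^{d+\theta}$ and $\kappa$ equals $2^{d-1}$ or $2^d$, this is (1.1). The theorem is proved.

## 8. Concluding remarks

The temperature exponent in (1.1) lies between $3$ and $3+1/(d-1)$, and the field exponent between $3-3/d$ and $3-2/d$. Both exceed $2$. So the mean planar density of zeros in $\mathbb D(\beta,r)$ tends to zero with $r$, although the support contains the whole half-line $[\beta_c,\infty)$. In contrast, the replica calculation of [10] gives a positive density on the real axis for chaotic mean-field models.

We have not found the exponent at $\beta_c$ itself. Lemma 3.1 confines the critical orbit to a compact set of nondegenerate laws, but we do not know that it converges.

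The assumption $b\ge4$ was used to obtain $\lambda>1$ and in (2.5). Unimodality is essential to our method, so $\pm J$ couplings are not covered.

Nothing is proved here about Euclidean lattices. If the droplet theory holds on $\mathbb Z^d$, the heuristic of §6 suggests the exponents $2(d+\theta)/d_s$ and $2(d+\theta)/d$, where $d_s$ is the dimension of the droplet boundary.

## References

1. C. N. Yang, T. D. Lee, Statistical theory of equations of state and phase transitions I, II, *Phys. Rev.* 87 (1952), 404–419.
2. M. E. Fisher, The nature of critical points, in *Lectures in Theoretical Physics* VII C, Univ. of Colorado Press, 1965.
3. B. Derrida, L. De Seze, C. Itzykson, Fractal structure of zeros in hierarchical models, *J. Stat. Phys.* 33 (1983), 559–569.
4. P. M. Bleher, M. Yu. Lyubich, Julia sets and complex singularities in hierarchical Ising models, *Commun. Math. Phys.* 141 (1991), 453–474.
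5. P. Bleher, M. Lyubich, R. Roeder, Lee–Yang zeros for the DHL and 2D rational dynamics I, *J. Math. Pures Appl.* 107 (2017); part II, arXiv:1107.5764.
6. D. S. Fisher, D. A. Huse, Ordered phase of short-range Ising spin-glasses, *Phys. Rev. Lett.* 56 (1986), 1601.
7. A. J. Bray, M. A. Moore, Chaotic nature of the spin-glass phase, *Phys. Rev. Lett.* 58 (1987), 57.
8. P. H. Damgaard, J. Lacki, Partition function zeros of an Ising spin glass, arXiv:cond-mat/9407119.
9. Y. Matsuda, M. Müller, H. Nishimori, T. Obuchi, A. Scardicchio, Distribution of partition function zeros of the ±J model on the Bethe lattice, arXiv:1001.4873.
10. T. Obuchi, K. Takahashi, Partition-function zeros of spherical spin glasses and their relevance to chaos, arXiv:1110.0942.
11. Z. Kabluchko, A. Klimovsky, Complex random energy model: zeros and fluctuations, *Probab. Theory Relat. Fields* 158 (2014), 159–196.
12. R. B. Griffiths, Nonanalytic behavior above the critical point in a random Ising ferromagnet, *Phys. Rev. Lett.* 23 (1969), 17.
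13. B. W. Southern, A. P. Young, Real space rescaling study of spin glass behaviour in three dimensions, *J. Phys. C* 10 (1977), 2179.
14. J. R. Banavar, A. J. Bray, Chaos in spin glasses: a renormalization-group study, *Phys. Rev. B* 35 (1987), 8888.
15. T. Aspelmeier, A. J. Bray, M. A. Moore, Why temperature chaos in spin glasses is hard to observe, arXiv:cond-mat/0207300.
16. P. Collet, J.-P. Eckmann, A spin glass with random couplings, *Commun. Math. Phys.* 93 (1984), 379.
17. Y. R. Pei, Positive-temperature spin-glass order on the three-dimensional Migdal–Kadanoff lattice, arXiv:2609.38220.
18. S. Dharmadhikari, K. Joag-Dev, *Unimodality, Convexity, and Applications*, Academic Press, 1988.
19. L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994, §3.2.
20. L. V. Ahlfors, *Conformal Invariants*, McGraw-Hill, 1973, Chapter 1.
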